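\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\kb}[2]{\lvert #1\rangle\langle #2\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
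\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\MaxFlow}{MaxFlow}
\DeclareMathOperator{\NetFlow}{MaxNetFlow}
\DeclareMathOperator{\MinCut}{MinCut}
\DeclareMathOperator{\GenCut}{MinGenCut}
\DeclareMathOperator{\BddCut}{MinBddCut}

\title{A Two-Sided Max-Flow Min-Cut Theorem for Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spitzer and Nechita proved that the maximum flow of a quantum graph equals its minimum generalised cut and is at most its minimum ordinary cut. The flow may vanish while the ordinary cut does not. We obtain a converse inequality by allowing a flow to use extra capacity, whose total amount is deducted from its value. The best net value $\Phi$ satisfies $\MaxFlow\le\Phi\le\MinCut\le(r+1)\Phi$, where $r$ is the rank of the complement of the terminals. On classical graphs the three quantities coincide. The constant $r+1$ is attained for every $r$, and approximating the minimum cut within a factor $r^{1-\eps}$ is NP-hard, even for unit capacities. We also settle when an exact theorem is possible on $M_n$: there is a semidefinite notion of flow, of any size, whose maximum always equals the minimum ordinary cut if and only if $r\le2$.
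\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The max-flow min-cut theorem \cite{FF56} says that whenever two sets of vertices are expensive to separate, there is a flow that certifies this. Spitzer and Nechita \cite{SN26} recently carried flows and cuts over to quantum graphs \cite{DSW13,MRV18}. In their framework the vertex set is a finite-dimensional C$^*$-algebra, terminals and cuts are projections, and capacities are completely positive maps. Their main theorem is
\begin{equation}\label{eq:SN}
\MaxFlow=\GenCut\le\MinCut,
\end{equation}
where the middle term is a semidefinite relaxation of the minimum cut. They also exhibit connected quantum graphs for which the left-hand side is zero and the right-hand side is positive. The certifying direction of the classical theorem is thus lost, and it cannot be restored by inserting a constant into \eqref{eq:SN}.

In this work, we recover that direction and determine how far it can be pushed. Our approach rests on three concepts.
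\begin{enumerate}
\item \textbf{Assisted Flows.} Flows for an enlarged capacity $K+L$, charged for the total amount of $L$. The supremum of their net values is denoted $\NetFlow$. Classically, extra capacity never earns more than it costs. In a quantum graph it can, by cancelling coherences in $K$.
\item \textbf{Bounded Cuts.} Generalised cuts that cut no edge more than once. This constraint does not affect the classical optimum. The least cost of a bounded cut is denoted $\BddCut$ and is given by a semidefinite program of polynomial size.
\item \textbf{Interior Ranks.} For terminals $S,T$ in $X=\bigoplus_iM_{n_i}$, write $R=1-S-T=\bigoplus_iR_i$. We let $r=\sum_i\rk R_i$, and let $q$ be the same sum restricted to the blocks with $n_i\ge2$. On $M_n$ we have $q=r\le n-2$.
\end{enumerate}
Our first result extends \eqref{eq:SN} to a two-sided estimate with the best constant.

\begin{theorem}[Two-Sided Max-Flow Min-Cut]\label{thm:main}
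For every quantum graph, every capacity on it, and all non-zero disjoint terminals,
\[
\MaxFlow=\GenCut\le\NetFlow=\BddCut\le\MinCut\le\kappa\cdot\NetFlow,
\]
where $\kappa=\min\{r+1,\,2q+2\}$. The constant $\kappa$ is optimal for every pair $0\le q\le r$. For $q=r$ it is attained by a quantum graph on $M_{r+2}$ with unit capacity.
\end{theorem}

One may hope that another notion of flow does much better. The next result rules this out for efficiently computable notions, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
For every $\eps\in(0,1)$ it is NP-hard to approximate $\MinCut$ within a factor $r^{1-\eps}$. This holds already for quantum graphs on $M_n$ with unit capacity and terminals of rank one.
\end{theorem}

The most desirable statement would be an exact equality with $\MinCut$, even at the price of efficiency. Call a function of the capacity \emph{semidefinite} if it is the optimum of a maximisation SDP, of any finite size, in whose constraints the capacity enters affinely (Definition~\ref{def:sdp}). The function $\MaxFlow$ is an example.

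\begin{theorem}\label{thm:exact}
Fix non-zero disjoint terminals in $M_n$. Then $\MinCut$ is a semidefinite function of the capacity if and only if $r\le2$. In contrast, for every $r$ and every $\eps>0$ there is a semidefinite function $\Phi$ with $\NetFlow\le\Phi\le\MinCut\le(1+\eps)\Phi$.
\end{theorem}

Several of our tools have precedents. The constraint defining bounded cuts is a linearised Kronecker product inequality, of the kind used in \cite{Ans17,XLP25}. Rounding a self-adjoint matrix to its spectral projections underlies the quantum Cheeger inequality of Hastings \cite{Has07}. Voiculescu \cite{Voi21} studies a related variational problem between two orthogonal projections, with commutator norms as the cost. Quadratic optimisation over projections of fixed rank is NP-hard \cite{LLY24}, and Scheiderer \cite{Sch18} and Fawzi \cite{Faw21} proved that many convex hulls, including sets of separable states, have no semidefinite description. These last results do not apply directly to cuts, since a cut may have any rank and its cost must come from a completely positive map. We do use Scheiderer's sums-of-squares criterion, together with a blow-up argument modelled on \cite{Sch18,Faw21}.

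\medskip
Section~\ref{sec:prelims} recalls the framework of \cite{SN26}. In Section~\ref{sec:assisted} we introduce assisted flows and bounded cuts, and prove the inequalities of Theorem~\ref{thm:main}. Section~\ref{sec:limits} proves Theorems~\ref{thm:hard} and~\ref{thm:exact}. The examples in Section~\ref{sec:examples} show that $\kappa$ is optimal, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelims}

All projections are orthogonal. We write $\norm{\cdot}$ for the operator norm and $\norm{\cdot}_2$ for the Hilbert--Schmidt norm of a matrix.

\subsection{Quantum Sets and Choi Matrices}

A \emph{quantum set} is an algebra $X=\bigoplus_iM_{n_i}$ of block-diagonal matrices in $M_N$, $N=\sum_in_i$, with the trace $\tau(x)=\sum_in_i\Tr x_i$. We view $M_N$ as a Hilbert space. It is the orthogonal sum of its rectangular \emph{blocks} $M_{n_i\times n_j}$. For $a,b\in X$, let $a\otimes b$ denote the operator $V\mapsto aVb$ on $M_N$. These operators span the algebra $\A$ of all operators that preserve every block. The transpose $(a\otimes b)\tp=b\otimes a$ extends linearly to $\A$, where it preserves positivity and the trace. We call $Y\in\A$ \emph{symmetric} if $Y\tp=Y$.

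The \emph{Choi matrix} of a linear map $K\colon X\to X$ is the element $Q_K\in\A$ determined by
\[
\Tr\bigl(Q_K(a\otimes b)\bigr)=\tau(aK(b)).
\]
Up to the order of the tensor legs, this is the matrix $Q$ of \cite{SN26}. The map $K$ is completely positive if and only if $Q_K\succeq0$.

Let $\Pi\in\A$ project onto the orthogonal complement of the commutant $X'\subseteq M_N$. An undirected loopless \emph{quantum graph} $G$ on $X$ is given by a symmetric projector $\Pi_G\preceq\Pi$ in $\A$. A \emph{capacity} on $G$ is a map $K$ for which $Q_K$ is positive semidefinite, symmetric, and supported on the range of $\Pi_G$. On $M_n$, the \emph{unit capacity} has Choi matrix $n^2\Pi_G$. We drop the factor $n^2$, as all quantities below are homogeneous in $K$. They also depend on $G$ only through $K$, so by a capacity on $X$ we mean a capacity on the complete graph $\Pi$.

We construct capacities from finite families of \emph{edge operators}. These are traceless matrices $V\in M_N$, each lying in one block, such that the family is closed under adjoints. The corresponding capacity has $Q_K=\sum_V\kb VV$.

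\subsection{Flows and Cuts}

Fix non-zero projections $S,T\in X$ with $ST=0$, and put $R=1-S-T$. A \emph{flow} for $K$ is a map $F\colon X\to X$ with
\[
Q_F=Q_F^*=-Q_F\tp,\qquad Q_F\preceq Q_K,\qquad RF(1)=0.
\]
Its value is $\val(F)=\tau(SF(1))$, and $\MaxFlow(K)$ is the largest such value. An ordinary \emph{cut} is a projection $E\in X$ with $S\le E\le1-T$. Its cost is $\cut_K(E)=\tau(EK(1-E))$, and $\MinCut(K)$ is the least such cost.

For self-adjoint $W\in X$, let $D_W=W\otimes1-1\otimes W$, so that $D_WV=[W,V]$. For a projection $E$ we have $D_E^2=E\otimes(1-E)+(1-E)\otimes E$. Hence, for a capacity given by edge operators,
\begin{equation}\label{eq:cut}
\cut_K(E)=\tfrac12\Tr(Q_KD_E^2)=\tfrac12\sum_V\norm{[E,V]}_2^2=\sum_V\Tr\bigl(V^*EV(1-E)\bigr),
\end{equation}
and the first equality holds for all capacities.

By a \emph{generalised cut} we mean a pair of self-adjoint elements $W\in X$, $Y\in\A$ such that
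\begin{equation}\label{eq:gencut}
(S+T)W(S+T)=S,\qquad Y\tp=Y,\qquad Y\succeq\pm D_W.
\end{equation}
Its cost is $\frac12\Tr(Q_KY)$, and $\GenCut(K)$ is the infimum of the costs. This is the program (D$''$) of \cite{SN26} after a change of variables. That program minimises $\Tr(Q_KC)$ over $C=W\otimes1-\Lambda\succeq0$ with $\Lambda$ self-adjoint and symmetric, and the substitution is $Y=C+C\tp$, with inverse $C=(Y+D_W)/2$.

\begin{theorem}[Spitzer and Nechita \cite{SN26}]\label{thm:SN}
For every capacity $K$ on $X$, we have $\MaxFlow(K)=\GenCut(K)$.
\end{theorem}

\section{Assisted Flows and Bounded Cuts}\label{sec:assisted}

\subsection{Assisted Flows}

The \emph{total amount} of a capacity $L$ is $\abs L=\frac12\tau(L(1))=\frac12\Tr Q_L$. On a classical graph this is the sum of the edge capacities, and adding $L$ to a network raises the maximum flow by at most $\abs L$. The next example shows that quantum flows do not obey this rule.

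\begin{example}
On $M_2$, take $S=\kb00$ and $T=\kb11$. For $c\ge\abs\rho$, let $K_{c,\rho}$ have Choi matrix $\left(\begin{smallmatrix}c&\rho\\\rho&c\end{smallmatrix}\right)$ on the span of $\kb01$ and $\kb10$. By \cite[Section 4.3]{SN26}, its maximum flow is $\sqrt{c^2-\rho^2}$ and its minimum cut is $c$. So neither $K=K_{1,1}$ nor $L=K_{1,-1}$ carries a flow of positive value, while $K+L=K_{2,0}$ carries one of value $2$. After paying $\abs L=1$ we are left with exactly $\MinCut(K)$.
\end{example}

\begin{definition}
An \emph{assisted flow} for $K$ consists of a capacity $L$ on $X$ and a flow $F$ for $K+L$. Its \emph{net value} is $\val(F)-\abs L$. We set
\[
\NetFlow(K)=\sup_L\,\bigl(\MaxFlow(K+L)-\abs L\bigr).
\]
\end{definition}

Note that $L$ need not be supported on the same graph as $K$. It is immediate from the definition that $\NetFlow$ is the smallest function $\Phi\ge\MaxFlow$ obeying the classical rule $\Phi(K+L)\le\Phi(K)+\abs L$. In particular, it equals $\MaxFlow$ on classical graphs.

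\subsection{Bounded Cuts}

Classically, $Y$ is a matrix of numbers $y_{ij}\ge\abs{w_i-w_j}$ recording the extent to which each edge is cut. An optimal solution never needs $y_{ij}>1$. In the quantum setting we impose this as a constraint.

\begin{definition}
A generalised cut $(W,Y)$ is \emph{bounded} if $Y\preceq1$. We write $\BddCut(K)$ for the infimum of the costs of bounded cuts.
\end{definition}

If $E$ is an ordinary cut, then $D_E$ has spectrum in $\{-1,0,1\}$. Thus $(E,D_E^2)$ is a bounded cut, and by \eqref{eq:cut} it has the same cost as $E$. This gives $\BddCut\le\MinCut$.

\begin{lemma}\label{lem:bounded}
Every generalised cut satisfies $Y\succeq0$ and $\norm W\le\norm Y$. Every bounded cut satisfies
\[
0\le W\le1,\qquad W=S+RWR,\qquad D_W^2\preceq Y.
\]
\end{lemma}
\begin{proof}
The inequalities $Y\succeq\pm D_W$ give $Y\succeq0$ and
$\lambda_{\max}(W)-\lambda_{\min}(W)=\norm{D_W}\le\norm Y$.
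Since $SWS=S\ne0$, $TWT=0$ and $T\neq0$, we have $\lambda_{\max}(W)\ge1$ and $\lambda_{\min}(W)\le0$. Hence $\norm W\le\norm Y$. If $Y\preceq1$, the same inequalities force $0\le W\le1$. Then $S(1-W)S=0$ and $TWT=0$ imply $WS=S$ and $WT=0$.

The last claim is an instance of Kadison's inequality. The operators $M_{\pm1}=(Y\pm D_W)/2$ and $M_0=1-Y$ are positive. They satisfy $\sum_jM_j=1$, $\sum_jjM_j=D_W$ and $\sum_jj^2M_j=Y$, so
\[
Y-D_W^2=\sum_{j=-1}^1(j-D_W)M_j(j-D_W)\succeq0.\qedhere
\]
\end{proof}

\subsection{Duality}

The extra capacity $L$ is the Lagrange multiplier of the constraint $Y\preceq1$. No bounded cut satisfies this constraint strictly, so we argue by compactness.

\begin{proposition}\label{prop:duality}
For every capacity $K$, we have $\NetFlow(K)=\BddCut(K)$.
\end{proposition}
\begin{proof}
Since $D_W$ is self-adjoint and vanishes on $X'$, we have $\Pi D_W\Pi=D_W$. Replacing $Y$ by $\Pi Y\Pi$ therefore preserves \eqref{eq:gencut}, boundedness, and all costs. So we may restrict to generalised cuts with $Y=\Pi Y\Pi$. For $m\in\mathbb N$, Theorem~\ref{thm:SN} gives
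\[
v_m\coloneqq\sup_{\abs L\le m}\bigl(\MaxFlow(K+L)-\abs L\bigr)
=\sup_{\abs L\le m}\ \inf_{(W,Y)}\Bigl(\tfrac12\Tr(Q_KY)+\tfrac12\Tr\bigl(Q_L(Y-1)\bigr)\Bigr).
\]
The last term is non-positive for bounded cuts, so $\NetFlow(K)=\sup_mv_m\le\BddCut(K)$.

The expression is affine in $L$ and in $(W,Y)$, both range over convex sets, and the set of $L$ is compact. By the minimax theorem \cite{Sio58} we may exchange the supremum and the infimum. If $\norm Y\le1$, the best $L$ is zero. Otherwise it is the multiple of the top spectral projector of $Y$ with trace $2m$, which is a symmetric element of $\A$ supported on $\Pi$. Thus
\[
v_m=\inf_{(W,Y)}\Bigl(\tfrac12\Tr(Q_KY)+m\max\{\norm Y-1,0\}\Bigr).
\]
Choose $(W_m,Y_m)$ within $1/m$ of this infimum. Both terms are non-negative, so $\norm{Y_m}\le1+(\BddCut(K)+1)/m$. By Lemma~\ref{lem:bounded}, the sequence $(W_m,Y_m)$ has a limit point. This is a bounded cut of cost at most $\sup_mv_m=\NetFlow(K)$.
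\end{proof}

\subsection{Rounding to Ordinary Cuts}

Classically, one turns a weight function into a cut by thresholding it at a uniformly random level. We do the same, but adapt the distribution of the level to the spectrum of $W$.

Let $W\in X$ satisfy $0\le W\le1$ and $W=S+RWR$. Choose an orthonormal eigenbasis $(\xi_a)$ of $W$, with eigenvalues $w_a$, such that every $\xi_a$ lies in one summand $\C^{n_i}$. The matrices $e_{ab}=\kb{\xi_a}{\xi_b}$ form an orthonormal basis of $M_N$ with $D_We_{ab}=(w_a-w_b)e_{ab}$. For an integrable $\phi\colon[0,1]\to[0,\infty)$, define
\[
M_\phi\,e_{ab}=\Bigl\lvert\int_{w_b}^{w_a}\phi(t)\,dt\Bigr\rvert\,e_{ab}.
\]

\begin{lemma}\label{lem:threshold}
In this situation,
\begin{equation}\label{eq:threshold}
\MinCut(K)\int_0^1\phi(t)\,dt\le\tfrac12\Tr(Q_KM_\phi).
\end{equation}
In particular, $\MinCut(K)\le\Tr\bigl(Q_K(W\otimes(1-W))\bigr)$.
\end{lemma}
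\begin{proof}
For $0\le t<1$, the spectral projection $E_t$ of $W$ for $(t,1]$ is a cut. The operator $D_{E_t}^2$ fixes $e_{ab}$ if exactly one of $w_a,w_b$ exceeds $t$, and annihilates it otherwise. So $M_\phi=\int_0^1\phi(t)D_{E_t}^2\,dt$, and \eqref{eq:threshold} follows from \eqref{eq:cut}. For the second claim take $\phi=1$. Since $\abs{x-y}\le x(1-y)+(1-x)y$ on $[0,1]^2$, we get $M_\phi\preceq W\otimes(1-W)+(1-W)\otimes W$, and we conclude by symmetry of $Q_K$.
\end{proof}

\begin{proposition}\label{prop:rounding}
Let $(W,Y)$ be a bounded cut, and let $\gamma_1,\dots,\gamma_p$ be the lengths of the gaps between consecutive distinct eigenvalues of $W$. Then
\[
\tfrac12\Tr(Q_KY)\ge\max\Bigl\{\sum_j\gamma_j^2,\ \frac1{2q+2}\Bigr\}\cdot\MinCut(K).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:bounded}, the spectrum of $W$ lies in $[0,1]$ and contains $0$ and $1$. First let $\phi$ equal $\gamma_j$ on the $j$-th gap, so that $\int_0^1\phi=\sum_j\gamma_j^2$. The integral of $\phi$ between two eigenvalues is the sum of the squares of the gaps between them, which is at most the square of their distance. Hence $M_\phi\preceq D_W^2\preceq Y$, and \eqref{eq:threshold} gives the first bound.

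For the second bound, let $\Sigma$ consist of $0$, $1$, and the eigenvalues of $W$ in the summands with $n_i\ge2$. It divides $[0,1]$ into at most $q+1$ intervals. Put $\phi(t)=2\dist(t,\Sigma)\le1$. An interval of length $\gamma$ contributes $\gamma^2/2$ to the integral of $\phi$, so $\int_0^1\phi\ge1/(2q+2)$ by Cauchy--Schwarz.

We check $M_\phi\preceq Y$ block by block. If $e_{ab}$ lies in $M_{n_i\times n_j}$ with $\max\{n_i,n_j\}\ge2$, then one of $w_a,w_b$ lies in $\Sigma$, and so $\abs{\int_{w_b}^{w_a}\phi}\le(w_a-w_b)^2$. On such blocks $M_\phi\preceq D_W^2\preceq Y$. The other blocks are one-dimensional, and there $M_\phi\le\abs{w_a-w_b}\le Y$ because $\phi\le1$ and $Y\succeq\pm D_W$. Now apply \eqref{eq:threshold}.
\end{proof}

We can now assemble the two-sided theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equalities are Theorem~\ref{thm:SN} and Proposition~\ref{prop:duality}. Taking $L=0$ gives $\MaxFlow\le\NetFlow$, and we have seen that $\BddCut\le\MinCut$. In a bounded cut, $W=S+RWR$ has at most $r+2$ distinct eigenvalues. So there are at most $r+1$ gaps, their lengths sum to $1$, and $\sum_j\gamma_j^2\ge1/(r+1)$. Proposition~\ref{prop:rounding} then gives $\MinCut\le\kappa\BddCut$. The optimality claims are proved in Propositions~\ref{prop:path} and~\ref{prop:mixed}.
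\end{proof}

In particular, by \eqref{eq:cut}, $\NetFlow(K)$ vanishes if and only if some cut commutes with every matrix in the range of $Q_K$. A connected quantum graph with unit capacity therefore has assisted flows of positive net value between any two terminals.

\begin{remark}\label{rem:dirichlet}
Let $c(K)$ be the minimum of $\frac12\Tr(Q_KD_W^2)$ over self-adjoint $W=S+RWR$. This is an effective conductance, close to the Hilbert--Schmidt case of the modulus in \cite{Voi21}, and it is found by solving a linear system. Truncating the spectrum of $W$ to $[0,1]$ does not increase $D_W^2$, so our first rounding argument gives $c\le\MinCut\le(r+1)c$. The factor $r+1$ is thus achievable in polynomial time, and the exponent in Theorem~\ref{thm:hard} is optimal. We have $c\le\NetFlow$ by Lemma~\ref{lem:bounded}, but $c$ loses the full factor $r+1$ already on a classical path.
\end{remark}

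\section{The Limits of Duality on \texorpdfstring{$M_n$}{Mn}}\label{sec:limits}

\subsection{Hardness of Approximation}

Along a long chain of matrix algebras, a projection can be rotated at almost no cost, much as in Berg's technique from operator theory \cite{Ber75}. Changing its rank always costs at least $1$. Such a chain thus enforces a rank constraint, which we use to encode clauses.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from positive one-in-three satisfiability, which is NP-complete \cite{Sch78}. An instance consists of $m$ triples of Boolean variables, and asks for an assignment that makes exactly one variable of each triple true. Put $\ell=(45m^2)^{\lceil1/\eps\rceil}$. Let $\C^n$ have a basis consisting of $s$, $t$, the variables $v$ that occur, and the labels $(c,j,i)$, where $c$ is a triple, $1\le j\le\ell-1$ and $1\le i\le3$. Take $S=\kb ss$ and $T=\kb tt$, so that $r\le3m\ell$. For each triple $c=(v_1,v_2,v_3)$, we use the edge operators
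\begin{gather*}
\kb{c,1,i}{v_i}\quad(1\le i\le3),\qquad
\sum_{i=1}^3\kb{c,j+1,i}{c,j,i}\quad(1\le j\le\ell-2),\\
\kb s{c,\ell-1,1},\qquad\kb t{c,\ell-1,2},\qquad\kb t{c,\ell-1,3},
\end{gather*}
and their adjoints. Call the resulting capacity $K$. These operators are pairwise orthogonal and have squared norm $1$ or $3$. The projector $\Pi_G$ onto their span is therefore rational and satisfies $Q_K/3\preceq\Pi_G\preceq Q_K$.

Let $X_0\subseteq M_n$ be the block-diagonal algebra with a summand $M_3$ for each pair $(c,j)$ and a summand $\C$ for each other basis vector. For a cut $E\in X_0$ with components $E_v\in\{0,1\}$ and $E_{c,j}\in M_3$, put $E_{c,0}=\diag(E_{v_1},E_{v_2},E_{v_3})$ and $E_{c,\ell}=\diag(1,0,0)$. Then \eqref{eq:cut} reads
\begin{equation}\label{eq:chain}
\cut_K(E)=\sum_c\sum_{j=0}^{\ell-1}\norm{E_{c,j+1}-E_{c,j}}_2^2.
\end{equation}

Suppose that the instance is satisfiable, and let $(E_v)$ be a satisfying assignment. Then every $E_{c,0}$ has rank one and can be rotated to $E_{c,\ell}$ in $\ell$ steps of angle at most $\pi/2\ell$. This cut costs at most $2m\ell\sin^2(\pi/2\ell)<5m/\ell$.

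Suppose that the instance is unsatisfiable. Then for every cut $E\in X_0$ some triple has $\rk E_{c,0}\ne1$. Since $\norm{P-P'}_2^2\ge\abs{\rk P-\rk P'}$ for projections $P,P'$, the cost \eqref{eq:chain} is at least $1$. Now let $E\in M_n$ be any cut, with block-diagonal part $W\in X_0$. Each edge operator lies in a single block for $X_0$, so the last expression in \eqref{eq:cut} equals $\Tr(Q_K(W\otimes(1-W)))$. By Lemma~\ref{lem:threshold}, applied to $X_0$, this is again at least $1$.

The minimum cut of $G$ with unit capacity is thus less than $5m/\ell$ in the first case, and at least $1/3$ in the second. The ratio of these bounds is $\ell/15m\ge3m\ell^{1-\eps}\ge r^{1-\eps}$.
\end{proof}

\subsection{Semidefinite Notions of Flow}

A \emph{spectrahedral shadow} is a linear image of the solution set of a linear matrix inequality. This class of sets is stable under linear preimages, finite intersections, closures, and taking dual cones; see the introduction of \cite{Sch18}.

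\begin{definition}\label{def:sdp}
Fix $X$, $S$ and $T$. A real function $\Phi$ of the capacity is \emph{semidefinite} if its hypograph $\{(K,t)\mid K\text{ a capacity on }X,\ t\le\Phi(K)\}$ is a spectrahedral shadow.
\end{definition}

This covers the maximum value of any notion of flow with a linear objective and with constraints that are linear matrix inequalities in the capacity, the flow, and any auxiliary variables. For continuous $\Phi$, stability under closures means that the optimum need not be attained. We start with the positive half of Theorem~\ref{thm:exact}.

\begin{proposition}\label{prop:positive}
Let $X=M_n$. If $r\le2$, then $\MinCut$ is semidefinite. For all $r$ and $\eps>0$, there is a semidefinite $\Phi$ with $\NetFlow\le\Phi\le\MinCut\le(1+\eps)\Phi$.
\end{proposition}
\begin{proof}
If $r\le1$, the only cuts are $S$ and $S+R$, and each contributes one linear inequality. If $r=2$, the other cuts are $S+P_x$, where $P_x\in RM_nR\cong M_2$ has Bloch vector $x\in\R^3$, $\abs x=1$. The function $p(x)=\cut_K(S+P_x)-t$ is a quadratic polynomial whose coefficients are linear in $(K,t)$. By strong duality for quadratic optimisation on a sphere \cite{SW95}, $p\ge0$ on the unit sphere if and only if $p(x)+\lambda(\abs x^2-1)\ge0$ on $\R^3$ for some $\lambda\in\R$. This is a $4\times4$ linear matrix inequality in $(K,t,\lambda)$.

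For the second claim, fix $0<\delta<1/2$. Choose finitely many cuts $E_j$ such that every cut is within operator norm $\delta$ of one of them. Let $\Phi(K)$ be the least cost of a bounded cut with $\norm{W-E_j}\le\delta$ for some $j$. Then $\BddCut\le\Phi\le\MinCut$. For each $j$ these bounded cuts form a spectrahedron, so the hypograph of $\Phi$ is cut out by finitely many dual cones of spectrahedral shadows. Each such $W$ has no eigenvalue in $(\delta,1-\delta)$, so $\Phi\ge(1-2\delta)^2\MinCut$ by Proposition~\ref{prop:rounding}. Take $\delta$ small.
\end{proof}

\subsection{Three Interior Dimensions}

It remains to show that $\MinCut$ is not semidefinite for $r\ge3$. Until the last proof of this section we take $r=3$ and identify $RM_nR$ with $M_3$. The cuts are then $S+P$ for projections $P\in M_3$. We will show that a semidefinite description forces certain non-negative polynomials on $\C^2=\R^4$ to be sums of squares of real polynomials, and then find one that is not. We first need a supply of cut functions.

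\begin{lemma}\label{lem:realise}
Given finitely many $V_a\in M_3$ and a self-adjoint $H\in M_3$, there are a capacity $K$ and a constant $c$ such that, for all projections $P\in M_3$,
\[
\cut_K(S+P)=c+\Tr(HP)+\sum_a\norm{(1-P)V_aP}_2^2.
\]
\end{lemma}
\begin{proof}
Adding scalars to $V_a$ does not change the right-hand side, so we may assume $\Tr V_a=0$. The edge operators $V_a/\sqrt2$ and $V_a^*/\sqrt2$ contribute
\[
\tfrac12\norm{[P,V_a]}_2^2=\norm{(1-P)V_aP}_2^2+\tfrac12\Tr\bigl([V_a,V_a^*]P\bigr)
\]
to the cost. It remains to adjust the linear term. Fix unit vectors $s,t$ in the ranges of $S,T$. For $\xi\in\C^3$, the edge operators $\kb\xi t,\kb t\xi$ contribute $\langle\xi,P\xi\rangle$, while $\kb\xi s,\kb s\xi$ contribute $\abs\xi^2-\langle\xi,P\xi\rangle$. By the spectral theorem, sums of these give every real linear function of $P$, up to a constant.
\end{proof}

A \emph{Riccati field} is a map $v\colon\C^2\to\C^2$ of the form $v(z)=c+Bz+\ell(z)z$, with $c\in\C^2$, $B\in M_2$, and $\ell$ a complex linear form. These fields appear when we zoom in on a cut function near a projection of rank one.

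\begin{lemma}\label{lem:blowup}
Suppose that $\MinCut$ is semidefinite. Let $\abs{\cdot}$ be a norm on $\C^2$ given by a Hermitian inner product, let $\delta>0$, and let $v_a$ be finitely many Riccati fields. Put $g(z)=\delta\abs z^2+\sum_a\abs{v_a(z)}^2$. Then $g-\min g$ is a sum of squares of real polynomials.
\end{lemma}
\begin{proof}
Linear changes of coordinates preserve Riccati fields, so we may use the standard norm.

\emph{Step 1: A fixed space of square roots.} We use \cite[Proposition 3.2]{Sch18}: if a closed convex cone $\mathcal C$ is a spectrahedral shadow, then there are a morphism $\pi$ from a real affine variety $Z$ with $\mathcal C\subseteq\pi(Z(\R))$ and a finite-dimensional space $U\subseteq\R[Z]$, such that $f\circ\pi$ is a sum of squares of elements of $U$ for every linear form $f$ that is non-negative on $\mathcal C$.

Take for $\mathcal C$ the dual cone of the hypograph of $\MinCut$. For each $P$ it contains the functional $(K,t)\mapsto\cut_K(S+P)-t$. Composing $U$ with a semialgebraic section of $\pi$, we obtain a finite-dimensional space $\mathcal U$ of real semialgebraic functions on the rank-one projections of $M_3$, such that
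\begin{equation}\label{eq:slack}
P\mapsto\cut_K(S+P)-\MinCut(K)\quad\text{is a sum of squares from $\mathcal U$, for every capacity $K$.}
\end{equation}
Semialgebraic functions are analytic on a dense open set, so all of $\mathcal U$ is analytic near some point $P_0$. Choose an orthonormal basis of $\C^3$ with $P_0=\diag(1,0,0)$, and let $P(z)$ project onto the span of $(1,z)$, for $z\in\C^2$. The germs at $0$ of the functions $u(P(z))$, $u\in\mathcal U$, are filtered by their order of vanishing. A basis $(u_i)$ adapted to this filtration has linearly independent lowest-order terms $p_i$. With $d_i=\deg p_i$, we have
\[
u_i^\eps(z)\coloneqq\eps^{-d_i}u_i(\eps z)\longrightarrow p_i(z)\qquad(\eps\to0),
\]
uniformly on compact sets.

\emph{Step 2: Zooming in.} Write $v_a(z)=c_a+B_az+\ell_a(z)z$ and fix $C>g(0)$. With respect to $\C^3=\C\oplus\C^2$, put
\[
V_a^\eps=\begin{pmatrix}0&-\ell_a\\\eps^2c_a&\eps B_a\end{pmatrix},\qquad
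H^\eps=\eps^2\delta(1-P_0)-\eps^4C,\qquad
f_\eps(P)=\Tr(H^\eps P)+\sum_a\norm{(1-P)V_a^\eps P}_2^2.
\]
For $\psi=(1,\eps z)$ we have $V_a^\eps\psi=-\eps\ell_a(z)\psi+(0,\eps^2v_a(z))$. Therefore
\begin{equation}\label{eq:limit}
\eps^{-4}f_\eps(P(\eps z))\longrightarrow g(z)-C,
\end{equation}
uniformly on compact sets.

Let $P$ minimise $f_\eps$ over projections of all ranks. Since $f_\eps(P_0)=\eps^4(g(0)-C)<0$, we have $\Tr(H^\eps P)<0$. So $P\ne0$ and
\[
\rk P-1\le\Tr\bigl((1-P_0)P\bigr)<3C\eps^2/\delta.
\]
For small $\eps$, it follows that $P=P(\eps z)$ with $z$ in a bounded set independent of $\eps$. Together with \eqref{eq:limit}, this gives $\eps^{-4}\min f_\eps\to\min g-C$.

\emph{Step 3: The limit.} By Lemma~\ref{lem:realise} and \eqref{eq:slack}, there are real positive semidefinite matrices $\Gamma^\eps$ such that, for small $\eps$ and $\abs z\le1$,
\[
\eps^{-4}\bigl(f_\eps(P(\eps z))-\min f_\eps\bigr)=\sum_{i,j}\Gamma^\eps_{ij}\,u_i^\eps(z)u_j^\eps(z).
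\]
The left-hand side converges uniformly to $g-\min g$. Integrate over the unit ball. The Gram matrices of the $u_i^\eps$ converge to that of the $p_i$, which is positive definite, so the $\Gamma^\eps$ stay bounded. Any limit point $\Gamma\succeq0$ satisfies $g-\min g=\sum_{i,j}\Gamma_{ij}p_ip_j$ on the ball, and hence everywhere.
\end{proof}

Letting the norm degenerate gives a more convenient class. Let $\mathcal G$ be the convex cone of polynomials
\[
g=\sum_a\abs{h_a}^2+\Re h,\qquad h_a\in\lspan_\C\{1,z_1,z_2,z_1^2,z_1z_2\},\quad h\in\C[z_1,z_2],\quad\deg h\le2.
\]
We will use twice that the sums of squares from a finite-dimensional space of real functions form a closed cone.

\begin{lemma}\label{lem:class}
Suppose that $\MinCut$ is semidefinite. Then every non-negative $g\in\mathcal G$ is a sum of squares of real polynomials of degree at most two.
\end{lemma}
\begin{proof}
Let $z_1\ell_a(z)$ be the quadratic part of $h_a$, and write $h=h(0)+z_1m_1(z)+z_2m_2(z)$ with $m_1,m_2$ affine. For $\eta>0$, consider the norm $\abs z_\eta^2=\abs{z_1}^2+\eta^2\abs{z_2}^2$ and the Riccati fields
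\[
\bigl(h_a(z),\,z_2\ell_a(z)\bigr),\qquad
\eta\,m_1(z)z+\bigl(\tfrac1{2\eta},0\bigr),\qquad
\eta\,m_2(z)z+\bigl(0,\tfrac1{2\eta^3}\bigr).
\]
With $\delta=\eta$, the polynomial of Lemma~\ref{lem:blowup} equals $g+\rho_\eta$ up to an additive constant, where
\[
\rho_\eta=\eta\abs z_\eta^2+\eta^2\sum_a\abs{z_2\ell_a}^2+\eta^2\bigl(\abs{m_1}^2+\abs{m_2}^2\bigr)\abs z_\eta^2\ge0.
\]
As $\min(g+\rho_\eta)\ge0$, that lemma shows that $g+\rho_\eta$ is a sum of squares, necessarily of polynomials of degree at most two. Now let $\eta\to0$.
\end{proof}

The obstruction lives on the union of a line and a circle.

\begin{lemma}\label{lem:counter}
Some non-negative member of $\mathcal G$ is not a sum of squares of real polynomials of degree at most two.
\end{lemma}
\begin{proof}
Put $A=z_1^2+3z_1$ and
\begin{align*}
g&=\abs A^2+\Im(A\bar z_2)+9\abs{z_2}^2-3\Im(z_1^2)-6\Re z_1-18,\\
p&=\abs{z_1z_2-1}^2+\bigl(\Im(z_1+z_2)\bigr)^2.
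\end{align*}
Both lie in $\mathcal G$: the first three terms of $g$ equal $\abs{A+\frac i2z_2}^2+\frac{35}4\abs{z_2}^2$, and $(\Im w)^2=\frac12\abs w^2-\frac12\Re(w^2)$. The zero set $\mathcal Z$ of $p$ consists of the points $(x,1/x)$ with $x\in\R\setminus\{0\}$ and the points $(e^{i\theta},e^{-i\theta})$. Substituting, we find
\begin{align*}
g(x,1/x)&=\alpha(x)^2,&\alpha(x)&\coloneqq x^2+3x-3/x,\\
g(e^{i\theta},e^{-i\theta})&=1+\sin3\theta=\beta(\theta)^2,&\beta(\theta)&\coloneqq\cos\tfrac{3\theta}2+\sin\tfrac{3\theta}2.
\end{align*}
So $g\ge0$ on $\mathcal Z$. Moreover $g\ge\frac12(\abs A^2+\abs{z_2}^2)-O(1+\abs{z_1}^2)$, which tends to infinity with $z$. For $\delta>0$, the set $\{g\le-\delta\}$ is thus compact and disjoint from $\mathcal Z$. Hence $g+\delta+Mp\in\mathcal G$ is non-negative for large $M$.

Suppose that the lemma is false. Restricting these polynomials to $\mathcal Z$ and letting $\delta\to0$, we obtain real polynomials $y_j$ of degree at most two with $g=\sum_jy_j^2$ on $\mathcal Z$.

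On the line, $x\,y_j(x,1/x)$ is a Laurent polynomial bounded in absolute value by $\abs{x^3+3x^2-3}$. This cubic has three distinct real roots, since its values at $-3,-2,0,1$ are $-3,1,-3,1$. So $x\,y_j(x,1/x)$ is a polynomial of degree at most three that vanishes at these roots, and $y_j(x,1/x)$ is a multiple of $\alpha$. As $\alpha(1)=\alpha(-1)=1$, we get
\begin{equation}\label{eq:glue}
y_j(1,1)=y_j(-1,-1).
\end{equation}
On the circle, $y_j$ is a real trigonometric polynomial of degree at most two that vanishes at the three distinct zeros of $1+\sin3\theta$. Such polynomials form a two-dimensional space, so
\[
y_j(e^{i\theta},e^{-i\theta})=\beta(\theta)\bigl(a_j\cos\tfrac\theta2+b_j\sin\tfrac\theta2\bigr)
\]
for some $a_j,b_j\in\R$. From $\sum_jy_j^2=\beta^2$ and continuity, we get $\sum_j(a_j\cos\frac\theta2+b_j\sin\frac\theta2)^2=1$ for all $\theta$. But $\beta(0)=1$ and $\beta(\pi)=-1$, so \eqref{eq:glue} says that $a_j=-b_j$. The sum therefore vanishes at $\theta=\pi/2$, a contradiction.
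\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The positive statements are Proposition~\ref{prop:positive}. For $r=3$, Lemmas~\ref{lem:class} and~\ref{lem:counter} show that $\MinCut$ is not semidefinite.

For $r>3$, choose a projection $R_0\le R$ of rank three and put $J=S+T+R_0$. Extending Choi matrices by zero maps the capacities on the matrix algebra $JM_nJ$ linearly to capacities on $M_n$. This preserves $\MinCut$. Indeed, a cut in $JM_nJ$ is a cut in $M_n$ of the same cost. Conversely, a cut $E\in M_n$ costs $\Tr(Q_K(W\otimes(J-W)))$ with $W=JEJ$, which is at least the minimum cut in $JM_nJ$ by Lemma~\ref{lem:threshold}. The hypograph for $JM_nJ$ is thus a linear preimage of the one for $M_n$. Since the former is not a spectrahedral shadow, neither is the latter.
\end{proof}

\section{Examples}\label{sec:examples}

We now show that the constant in Theorem~\ref{thm:main} is optimal. Both examples are paths with vertices $0,\dots,k$ and terminals $S=\kb00$, $T=\kb kk$. We write $e_{ab}=\kb ab$.

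\subsection{A Strange Path with Dephasing}

Let $X=M_{k+1}$, so that $q=r=k-1$ and $\kappa=k$. Let $P$ project onto the span of the $k$ orthonormal edge operators
\[
V_j=\frac{e_{j,j+1}+e_{j+1,j}}{\sqrt2},\qquad0\le j<k.
\]
These are \emph{strange edges} in the terminology of \cite{SN26a}. Let $\Delta$ and $\Delta_0$ project onto the diagonal and the traceless diagonal matrices. We consider the quantum graph $\Pi_G=P+\Delta_0$. The second summand penalises cuts that are not diagonal.

\begin{proposition}\label{prop:path}
With unit capacity, this graph has $\MaxFlow=0$, $\NetFlow=\frac1{2k}$ and $\MinCut=\frac12$.
\end{proposition}
\begin{proof}
Let $E$ be a cut with diagonal entries $x_j\in[0,1]$, so that $x_0=1$ and $x_k=0$. Since $[E,1]=0$, we may replace $\Delta_0$ by $\Delta$ in \eqref{eq:cut}. This gives
\[
\cut(E)=\sum_{j<k}\Bigl(\frac{x_j(1-x_{j+1})+x_{j+1}(1-x_j)}2-\Re\bigl(E_{j,j+1}^2\bigr)\Bigr)+\sum_{a\ne b}\abs{E_{ab}}^2
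\ge\frac12\sum_{j<k}\abs{x_j-x_{j+1}}\ge\frac12,
\]
with equality for $E=S$.

Next, for $\lambda\ge1$, put
\begin{equation}\label{eq:witness}
W=\sum_j\Bigl(1-\frac jk\Bigr)e_{jj},\qquad Y_\lambda=\frac1{\lambda k^2}P+\lambda(1-P-\Delta).
\end{equation}
Each $V_j$ has the form $(V_++V_-)/\sqrt2$ for matrix units $V_\pm$ with $D_WV_\pm=\pm V_\pm/k$. Their span is invariant under $D_W$ and $Y_\lambda$. In the basis $(V_++V_-)/\sqrt2$, $(V_+-V_-)/\sqrt2$, we have
\[
Y_\lambda\pm D_W=\begin{pmatrix}1/(\lambda k^2)&\pm1/k\\\pm1/k&\lambda\end{pmatrix}\succeq0.
\]
Both operators vanish on diagonal matrices. On the span of the remaining matrix units, $Y_\lambda=\lambda\ge\norm{D_W}$. So $(W,Y_\lambda)$ is a generalised cut, and its cost is $1/(2k\lambda)$. Letting $\lambda\to\infty$ gives $\MaxFlow=0$. For $\lambda=1$ the cut is bounded, so $\NetFlow\le1/(2k)$. The reverse inequality is $\MinCut\le k\NetFlow$, proved in Section~\ref{sec:assisted}.
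\end{proof}

\subsection{Paths with Classical Vertices}

Inserting classical vertices between the quantum ones increases the ratio by a factor of up to two.

\begin{proposition}\label{prop:mixed}
For all $0\le q\le r$, there are a quantum set and terminals with interior ranks $r$ and $q$ on which $\MinCut/\NetFlow$ comes arbitrarily close to $\min\{r+1,2q+2\}$.
\end{proposition}
\begin{proof}
Let $k=\min\{r+1,2q+2\}$. Declare $k-1-q$ of the vertices $1,\dots,k-1$ classical, with no two of them consecutive. This is possible since $k-1-q\le q+1$. The other $q+2$ vertices, which include $0$ and $k$, form one summand $M_{q+2}$. Add $r+1-k$ isolated classical vertices. The resulting quantum set $M_{q+2}\oplus\C^{r-q}$ has the required interior ranks.

For consecutive vertices $j,j+1$ in $M_{q+2}$, take the edge operator $V_j$ as before. For each classical vertex $j$ on the path, take $(e_{j-1,j}+e_{j+1,j})/\sqrt2$ and its adjoint. These are again $k$ orthonormal operators. Let $P$ project onto their span, $\Delta$ onto all diagonal matrices, and $\Delta_0$ onto the traceless diagonal matrices in $M_{q+2}$. For $\mu>0$, let $K_\mu$ have Choi matrix $P+\mu\Delta_0$.

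Define $W$ by \eqref{eq:witness}, with value $0$ on the isolated vertices. The $k$ operators still have the form $(V_++V_-)/\sqrt2$ with $D_WV_\pm=\pm V_\pm/k$, and they involve distinct matrix units. As before, $(W,Y_1)$ is a bounded cut, so $\NetFlow(K_\mu)\le1/(2k)$ for all $\mu$.

A diagonal cut costs $\frac12$ for each consecutive pair that it separates, hence at least $\frac12$. For an arbitrary cut $E$, the term $\mu\Delta_0$ contributes $\mu\sum_{a\ne b}\abs{E_{ab}}^2$. Since $\MinCut(K_\mu)\le\frac12$, the minimising cuts accumulate only at diagonal cuts as $\mu\to\infty$. Thus $\MinCut(K_\mu)\to\frac12$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Once extra capacity may be bought at cost, the flows of Spitzer and Nechita determine the minimum ordinary cut of every quantum graph up to the sharp factor $\min\{r+1,2q+2\}$. Some loss is unavoidable. Unless $\mathrm P=\mathrm{NP}$, no efficiently computable quantity achieves a factor $r^{1-\eps}$. Unconditionally, no semidefinite notion of flow on $M_n$ is exact once $r\ge3$.

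Theorem~\ref{thm:hard} also bears on the question of a quantum Menger theorem raised in \cite{SN26}, since it holds for unit capacities. If the unit-capacity minimum cut were always certified by a path system of polynomial size that can be checked in polynomial time, then unsatisfiable instances would have short certificates, and NP would equal coNP. This does not affect versions that measure separators differently, such as the linear and matrix Menger theorems of Weaver \cite{Wea26}.

Two questions remain. Theorem~\ref{thm:exact} gives the complete answer on $M_n$, but we do not know for which direct sums $\MinCut$ is semidefinite when the interior has several summands $M_2$ and no larger ones. We also do not know the smallest size of a semidefinite program that approximates $\MinCut$ within $1+\eps$.

\end{document}
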